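\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{eucal}

\newcommand{\C}{\mathbb C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\Xf}{\mathfrak X}
\newcommand{\s}{\mathfrak s}
\newcommand{\Ev}{E^{\vee}}
\newcommand{\ot}{\otimes}
\newcommand{\boxt}{\boxtimes}
\newcommand{\Ho}{\mathrm H^0}
\newcommand{\Hi}{\mathrm H^1}
\newcommand{\Conn}{\mathcal{C}onn}
\newcommand{\excon}{\mathcal{E}x\mathcal{C}onn}
\newcommand{\exhiggs}{\mathcal{E}x\mathcal{H}iggs}
\newcommand{\dlog}{\operatorname{d}\log}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\baselineskip=15pt

\title[Theta functions and Cauchy kernels]{Theta functions and Szeg\"o
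kernels by way of Cauchy kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ben-Zvi and Biswas showed that the expansion of the Szeg\"o kernel along
the diagonal identifies extended connections with connections on the theta
line bundle, over the moduli space of curves and vector bundles. We give a
short algebraic proof, which applies equally to a fixed or a moving curve.
It rests on computing the trace of one operator of finite rank, and uses no
information about the local structure of the theta divisor. We also derive
their nonabelian prime form, and their formula for the determinant of the
Szeg\"o kernel, from a single pair of exact sequences.
\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be a vector bundle of rank $n$ and Euler characteristic zero on a
smooth complex projective curve $X$. The vanishing of the cohomology of $E$
can be expressed in two ways. The theta function $\theta$, a section of a
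line bundle $\Theta$ on the moduli space, is nonzero at $E$. Equivalently,
$E$ has a Szeg\"o kernel $\s_E$, a meromorphic section of
$E\boxt(E^*\ot\Omega_X)$ on $X\times X$ whose only singularity is
$\Id\,dy/(y-x)$ along the diagonal $\Delta$. Ben-Zvi and Biswas \cite{BB}
proved four theorems relating $\theta$ and $\s$. Our purpose is to give a
simpler proof of the principal one, which concerns the logarithmic
derivative of $\theta$ when both $X$ and $E$ move. We prove the other three
as well, and use no result of \cite{BB}.

\subsection{The nonabelian prime form.}
Two of the theorems \cite[Theorems 4.3.3 and 4.4.1]{BB} concern the family
of bundles $E(y-x)$ parametrized by $X\times X$. They compute its theta line
bundle, and identify $\theta(E(y-x))/\theta(E)$ with $\det\s_E(x,y)$. Both
follow on regarding $E$ and $E(y-x)$ as subsheaves of $E(y)$
(Theorem~\ref{prime}).

\subsection{Connections on the theta bundle.}
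The other two \cite[Theorems 5.4.1 and 6.3.1]{BB} compare torsors under the
cotangent bundle. The moduli space $\Mf_g(n)$ of pairs $(X,E)$ carries the
torsor $\Conn_g(\Theta)$ of connections on $\Theta$. It also carries the
torsor $\excon_g(n)$ of extended connections, which are certain jets of
kernels along $\Delta$. Where $\theta\neq0$, the first has the section
$\dlog\theta$ and the second has the section $\s|_{3\Delta}$. The main
theorem (Theorem~\ref{main}) says that there is a unique isomorphism
$$
\excon_g(n)\cong\Conn_g(\Theta),\qquad \s|_{3\Delta}\longmapsto\dlog\theta,
$$
and similarly for a fixed curve. The content of the statement is that the
isomorphism stays regular along the theta divisor, where both sections have
poles.

We avoid studying these poles. If a kernel $G(x,y)$ is allowed an extra pole
at an auxiliary point $x=p$, and is only required to be defined for
$y\neq p$, then it exists whether or not $\theta$ vanishes. We call it a
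Cauchy kernel. The proof consists of three observations
(Proposition~\ref{key}).
\begin{enumerate}
\item A Cauchy kernel gives a rule for differentiating sections of $\Theta$.
\item Two Cauchy kernels differ by a kernel of finite rank, and the two
rules differ by a trace. This trace is the pairing that defines the torsor
structure on extended connections.
\item The rule given by the Szeg\"o kernel annihilates $\theta$.
\end{enumerate}
Together they give a formula, \eqref{formula}, for the isomorphism, in which
every term is regular.

\subsection{Organization of the paper.}
Section~\ref{background} recalls standard facts about determinants and
deformations. Section~\ref{kernels} defines the kernels and the torsors.
Section~\ref{prime section} treats the prime form. The main theorem is
proved in Section~\ref{main section}, which does not depend on
Section~\ref{prime section}.

\subsection{Remark: earlier work.}
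The proof in \cite{BB} determines the sheaf of Szeg\"o kernels near a smooth
point of the theta divisor, describes the conormal line there by the Petri
map, and compares residues. It then disregards the singular locus of the
divisor, which has codimension at least two. None of these steps is needed
here.

The isomorphism of torsors goes back, in another form, to Beilinson and
Schechtman \cite{BS}; see also Faltings \cite{Fa}. In \cite{BS} the Atiyah
algebra of the determinant bundle is computed by a trace complex. The proof
reduces to an acyclic case by comparing the trace complexes of $E$ and
$E(D)$, a step worked out and corrected by Esnault and Tsai \cite{ET}.
Biswas and Hurtubise \cite{BH} prove the theorem for a fixed curve using the
Narasimhan--Seshadri and Quillen connections, and with Roubtsov \cite{BHR}
they treat a moving curve. For a fixed curve, the logarithmic pole along the
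theta divisor was studied by Fay \cite{Fay}, and by Bertola, Norton and
Ruzza \cite{BNR}, who use explicit matrix Cauchy kernels in Tyurin
coordinates.

Our argument is closest to \cite{BS}. From there come the trace pairing
between kernels and differential operators, and the use of an auxiliary
divisor together with vector fields tangent to it. The link between residues
and traces is due to Tate \cite{Ta}. Cauchy kernels with auxiliary poles,
and their use in removing polar parts, are classical (see \cite{BNR} for
references). What we add is the direct comparison in Proposition~\ref{key},
which replaces the trace complex and the reduction.
Section~\ref{prime section} claims less: it is a mirror image of the
cohomological argument of \cite[\S4.4]{BB}, arranged so that the Deligne
pairing is not needed. Related addition formulae are proved in
\cite{GP, Po}.

\subsection{Notation.}
We work over $\C$. A \emph{family} is a smooth projective morphism
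$\pi:\Xf\to S$ whose fibers $X_s$ are connected curves of genus $g\geq2$,
together with a vector bundle $E$ of rank $n$ on $\Xf$. We write
$\Omega_\pi$ for the relative canonical bundle and put
$\Ev=E^*\ot\Omega_\pi$. Products of $S$--schemes are taken over $S$, the
projections are $\pr_1$ and $\pr_2$, and
$F\boxt F'=\pr_1^*F\ot\pr_2^*F'$. In local formulas near $\Delta$ we use one
relative coordinate and one frame of $E$ on both factors; the coordinate is
called $x$ on the first factor and $y$ on the second.

\section{Background}\label{background}

\subsection{Theta functions and determinant bundles.}\label{det}
A coherent sheaf $F$ on $\Xf$, flat over $S$, has a determinant of
cohomology $d(F)=\det R\pi_*F$. This line bundle on $S$ commutes with base
change and is multiplicative in short exact sequences \cite{KM}. Put
$\Theta=\Theta(E)=d(E)^*$. Consider an exact sequence
$$
0\to E\to F\to Q\to0,
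$$
with $F$ a vector bundle and $Q$ flat over $S$, with support finite over
$S$. It gives
\begin{equation}\label{mult}
\Theta(E)=d(F)^*\ot\det\pi_*Q .
\end{equation}
If $\Hi(X_s,F)=0$ for all $s$, then $R\pi_*E$ is represented by the map of
vector bundles $A:\pi_*F\to\pi_*Q$, and \eqref{mult} reads
$\Theta(E)=\Hom(\det\pi_*F,\det\pi_*Q)$. If moreover $E$ has Euler
characteristic zero on the fibers, its theta function is
$$
\theta=\theta(E)=\det A .
$$
We denote by $S^\circ$ the open set where $\theta\neq0$, that is, where
$E|_{X_s}$ has no cohomology.

\subsection{Connections and derivations.}\label{derivations}
Let $S$ be smooth. A one--form $\alpha$ acts on connections on $\Theta$ by
$(\nabla+\alpha)_\xi=\nabla_\xi+\alpha(\xi)$, which makes them an
$\Omega^1_S$--torsor. Following \cite{BB}, we write $\dlog\theta$ for the
connection on $\Theta|_{S^\circ}$ in which $\theta$ is flat.

Let $\xi$ be a vector field on $S=\Spec R$. A \emph{$\xi$--derivation} of an
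$R$--module is an additive endomorphism $\nabla$ with
$\nabla(ru)=\xi(r)u+r\nabla u$. Let $V$ and $N$ be projective $R$--modules
of the same finite rank, with $\xi$--derivations $\nabla_V$ and $\nabla_N$.
The Leibniz rule gives a $\xi$--derivation $\nabla$ of
$\Hom(\det V,\det N)$, with two evident properties.
\begin{enumerate}
\item[(a)] Subtracting $B\in\End_RV$ from $\nabla_V$ adds $\tr B$ to
$\nabla$.
\item[(b)] If $A:V\to N$ is $R$--linear and $A\nabla_V=\nabla_NA$, then
$\nabla(\det A)=0$.
\end{enumerate}

\subsection{The Kodaira--Spencer class.}\label{KS}
The Atiyah bundle $\At(E)$ is the sheaf of $\Oo_S$--linear differential
operators on $E$ of the local form $a\,\partial_x+b$, with $a$ a function
and $b$ a matrix. Let $S$ be smooth and $\xi$ a vector field on $S$. A
\emph{lift} of $\xi$ over an open subset of $\Xf$ is an operator $L$ on
sections of $E$ such that
$$
L(fe)=\tilde\xi(f)\,e+f\,Le
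$$
for some vector field $\tilde\xi$ projecting to $\xi$. Locally one obtains a
lift by differentiating along $\xi$ with a relative coordinate and a frame
held fixed. The lifts form a torsor under $\At(E)$, whose class is the
Kodaira--Spencer class $\kappa(\xi)$.

\'Etale locally on $S$ we may assume that $S=\Spec R$ and that $\pi$ has two
disjoint sections $p$ and $q$. These are relatively ample divisors, so
$$
U=\Xf\setminus q\qquad\text{and}\qquad W=\Xf\setminus p
$$
are affine. Hence there are lifts $L_U$ and $L_W$ over them, and
$\kappa(\xi)$ is represented by
\begin{equation}\label{P}
P=L_W-L_U\in\Ho(U\cap W,\At(E)).
\end{equation}
We always choose $L_U$ so that its vector field is tangent to $p$. This is
possible because such lifts exist locally (take an equation of $p$ as the
coordinate) and form a torsor under a coherent subsheaf of $\At(E)$. With
this choice $L_U$ preserves $E(mp)|_U$ for every $m$.

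By the \emph{fixed curve case} we mean that $\Xf$ is the product of $S$ with
a curve $X$, that $p$ and $q$ are constant, and that only lifts with
$\tilde\xi=(0,\xi)$ are used. These form a torsor under $\End E$, so in this
case $P$ is a section of $\End E$.

\subsection{Moduli spaces.}\label{moduli}
Let $\Mf_X(n)$ be the moduli space of stable bundles on $X$ of rank $n$ and
Euler characteristic zero, and $\Mf_g(n)$ the corresponding moduli orbifold
of pairs $(X,E)$. (The torsors in \cite{BB} are likewise defined on the
stable locus; see \cite[\S2.2.1]{BB}.) We use the following standard facts.
Both spaces are smooth. \'Etale locally they carry universal families,
unique up to tensoring by a line bundle from the base. The map $\kappa$
identifies their tangent spaces with $\Hi(X,\End E)$ and $\Hi(X,\At(E))$
respectively. Finally, the moduli space of semistable bundles on $X$ of
given rank and degree is irreducible \cite{LP}.

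A direct sum of line bundles without cohomology is semistable and has
$\theta\neq0$. So the locus $\theta\neq0$ is dense in every $\Mf_X(n)$, and
therefore in $\Mf_g(n)$.

\section{Connections and kernels}\label{kernels}

\subsection{Cauchy kernels.}
Put $\M(E)=E\boxt\Ev(\Delta)$. We identify $\M(E)|_\Delta$ with $\End E$ by
sending $b(x,y)\,dy/(y-x)$ to $b(y,y)$.

\subsubsection{Definition.}
Let $S=\Spec R$, let $D\geq0$ be a relative divisor on $\Xf$, and let
$W\subset\Xf\setminus D$ be an affine open set. A \emph{Cauchy kernel} for
$(D,W)$ is a section $G$ of $E(D)\boxt\Ev(\Delta)$ over $\Xf\times W$ with
$G|_\Delta=\Id$.

\subsubsection{\textbf{Lemma}.}\label{existence}
Suppose that $\Hi(X_s,E(D))=0$ for all $s$. Then Cauchy kernels for $(D,W)$
exist, and form an affine space under $\Ho(\Xf,E(D))\ot_R\Ho(W,\Ev)$.

\subsubsection{Proof.}
The $R$--module $\Ho(W,\Ev)$ is flat. Tensoring it with a \v Cech complex of
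$E(D)$ gives
$$
\mathrm H^i(\Xf\times W,E(D)\boxt\Ev)
=\mathrm H^i(\Xf,E(D))\ot_R\Ho(W,\Ev),
$$
which is zero for $i=1$. Now take sections over $\Xf\times W$ in
$$
0\to E(D)\boxt\Ev\to E(D)\boxt\Ev(\Delta)\to\End E|_W\to0 .
$$
The resulting sequence is exact, and the Cauchy kernels are the preimages of
$\Id$. \qed

\subsubsection{The Szeg\"o kernel.}
Suppose $E$ has no cohomology on the fibers, and take $D=0$. The lemma gives
exactly one Cauchy kernel for each $W$. These glue to the \emph{Szeg\"o
kernel} $\s$, the unique section of $\M(E)$ on $\Xf\times\Xf$ with
$\s|_\Delta=\Id$. For any family of Euler characteristic zero, $\s$ is thus
defined over $S^\circ$.

\subsection{Twisted and extended connections.}
We recall the definitions of \cite{BB}. A \emph{twisted connection} is a
section of $\M(E)|_{2\Delta}$ equal to $\Id$ on $\Delta$; it amounts to a
connection along the fibers on $E\ot\Omega_\pi^{-1/2}$. The sections of
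$\M(E)|_{3\Delta}$ vanishing on $2\Delta$ form the sheaf
$\End E\ot\Omega_\pi^{\ot2}$. Let $\mathcal K$ be its traceless part. An
\emph{extended connection} is a section of $\M(E)|_{3\Delta}/\mathcal K$
equal to $\Id$ on $\Delta$. Over $S^\circ$, the Szeg\"o kernel gives a
twisted connection $\s|_{2\Delta}$ and an extended connection
$\s|_{3\Delta}$.

Two twisted connections differ by a Higgs field, that is, a section of
$\End E\ot\Omega_\pi$. Two extended connections differ by an \emph{extended
Higgs field}, that is, a section of
$$
\exhiggs(E)=(E\boxt\Ev)|_{2\Delta}\,/\,\mathcal K .
$$
We regard $\exhiggs(E)$ as a vector bundle on $\Xf$ by means of $\pr_2$.

\subsection{The trace pairing.}\label{pairing}
An operator $P=a\,\partial_x+b$ in $\At(E)$ acts on the first variable of a
local section
$$
k=\bigl(k_0(y)+(x-y)k_1(y)+\cdots\bigr)\,dy
$$
of $E\boxt\Ev$. Restricting to the diagonal and taking the trace gives
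$$
\tr\,(Pk)|_\Delta=\bigl(a\tr k_1+\tr(bk_0)\bigr)\,dy .
$$
The class of $k$ in $\exhiggs(E)$ is given precisely by $k_0$ and $\tr k_1$.
So this is a perfect pairing $\exhiggs(E)\ot\At(E)\to\Omega_\pi$.

In the setting of \S\ref{KS}, with $P$ as in \eqref{P}, we put
\begin{equation}\label{bracket}
\langle k,P\rangle=\Res_q\,\tr\,(Pk)|_\Delta\ \in R
\end{equation}
for any section $k$ of $\exhiggs(E)$ over $W$. For sections $u$ of $E$ and
$w$ of $\Ev$ over $W$, this reads
\begin{equation}\label{rank one}
\langle u\boxt w,P\rangle=\Res_q\,w(Pu).
\end{equation}
If $k$ is defined on all of $\Xf$, then \eqref{bracket} is the Serre duality
pairing of $k$ with $\kappa(\xi)$; we take \eqref{P} and \eqref{bracket} as
fixing its sign. Such a $k$ therefore defines a one--form $\kappa^*k$ on
$S$, with
$$
(\kappa^*k)(\xi)=\langle k,P\rangle .
$$
In the fixed curve case $a=0$, so $\langle k,P\rangle$ depends only on
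$k|_\Delta$, and the same formulas make sense for Higgs fields. By
\S\ref{moduli} and Serre duality, $\kappa^*$ identifies global Higgs fields
with cotangent vectors to $\Mf_X(n)$, and global extended Higgs fields with
cotangent vectors to $\Mf_g(n)$.

\section{The prime form and the determinant of the Szeg\"o
kernel}\label{prime section}

\subsection{The difference family.}
In this section the base $S$, which may be a scheme or an analytic space,
and the degree of $E$ are arbitrary. Pull the family back along
$\pi_2:\Xf\times\Xf\to S$. The resulting curve over $\Xf\times\Xf$ has two
tautological sections $x$ and $y$, which agree over $\Delta$. Put
$\E=E(y-x)$.

\subsubsection{\textbf{Theorem}.}\label{prime}
\begin{enumerate}
\item There is a unique isomorphism
$$
\Theta(\E)\cong\det E\boxt\det\Ev(n\Delta)\ot\pi_2^*\Theta(E)
$$
that is the identity on $\Delta$.
\item If $E$ has no cohomology on the fibers, this isomorphism takes
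$\theta(\E)$ to $\det\s\ot\pi_2^*\theta(E)$.
\end{enumerate}

\subsubsection{Proof.}
Put $F=E(y)$, and consider the sequences
$$
0\to\E\to F\to F|_x\to0,\qquad 0\to E\to F\to F|_y\to0,
$$
which coincide over $\Delta$. As bundles on $\Xf\times\Xf$ we have
$F|_x=\pr_1^*E(\Delta)$ and $F|_y=\pr_2^*(E\ot\Omega_\pi^*)$. For the
second we use adjunction, sending $1/(y-z)$ to $\partial_y$, where $z$ is
the coordinate along the curve. Thus $\Hom(F|_y,F|_x)=\M(E)$, compatibly
with the identity sections over $\Delta$.

Applying \eqref{mult} to both sequences and cancelling $d(F)$ gives
$$
\Theta(\E)=\Hom(\det F|_y,\det F|_x)\ot\pi_2^*\Theta(E).
$$
This is the isomorphism in (1). It is unique because every function on
$\Xf\times\Xf$ comes from $S$.

In case (2), $F$ has no $\Hi$ on the fibers. Its direct image $H$ on
$\Xf\times\Xf$ has restriction maps $r_x:H\to F|_x$ and $r_y:H\to F|_y$. By
\S\ref{det}, $\det r_x=\theta(\E)$ and $\det r_y=\pi_2^*\theta(E)$, so $r_y$
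is invertible. The section $r_xr_y^{-1}$ of $\M(E)$ is the identity on
$\Delta$, and hence equals $\s$. Taking determinants in $r_x=\s\circ r_y$
proves (2). \qed

\section{Connections and the Szeg\"o kernel}\label{main section}

From now on $S$ is smooth and $E$ has Euler characteristic zero on the
fibers.

\subsection{Differentiating with a Cauchy kernel.}\label{construction}
Take $S=\Spec R$, a vector field $\xi$, and $p,q,U,W,L_U,L_W,P$ as in
\S\ref{KS}. Choose $D=mp$ with $m$ so large that $\Hi(X_s,E(D))=0$ for all
$s$, and put
$$
V=\Ho(\Xf,E(D)),\qquad N=\Ho(\Xf,E(D)/E).
$$
Let $A:V\to N$ take a section to its polar part along $p$. By \S\ref{det},
$$
\Theta=\Hom(\det V,\det N),\qquad\theta=\det A .
$$
Since $L_U$ preserves both $E$ and $E(D)$, it induces a $\xi$--derivation
$\nabla_N$ of $N$. It does not act on $V$, because it creates poles along
$q$. We remove them with a Cauchy kernel $G$ for $(D,W)$.

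For $f\in\Ho(U\cap W,E)$ put
$$
(T_Gf)(x)=\Res_{y=q}\,G(x,y)f(y).
$$
As $U\times q$ does not meet $\Delta$, this is a section of $E(D)$ over $U$,
depending $R$--linearly on $f$. Moreover,
\begin{equation}\label{cauchy}
f+T_Gf\ \text{ is regular along }q .
\end{equation}
To see this, take a local analytic coordinate vanishing on $q$, and write
$G$ as $\Id\,dy/(y-x)$ plus a regular kernel. The regular kernel contributes
a regular section to $T_Gf$. The first term contributes minus the polar part
of $f$, because $\Res_{y=0}\,y^j\,dy/(y-x)$ equals $-x^j$ for $j<0$ and $0$
for $j\geq0$.

\subsubsection{\textbf{Proposition}.}\label{key}
\begin{enumerate}
\item For every Cauchy kernel $G$, the formula
$$
\nabla_V^Gu=L_Uu-T_G(Pu)
$$
defines a $\xi$--derivation of $V$. Together with $\nabla_N$ it therefore
defines a $\xi$--derivation $\nabla^G$ of $\Theta$.
\item For two Cauchy kernels, $\nabla^{G'}=\nabla^G+\langle G'-G,P\rangle$.
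\item If $S=S^\circ$, then $\s$ is a Cauchy kernel and $\nabla^{\s}\theta=0$.
\end{enumerate}

\subsubsection{Proof.}
(1) Both terms of $\nabla^G_Vu$ are sections of $E(D)$ over $U$. On
$U\cap W$ we have
$$
\nabla_V^Gu=L_Wu-\bigl(Pu+T_G(Pu)\bigr),
$$
which is regular along $q$ by \eqref{cauchy}. So $\nabla_V^Gu\in V$. The
Leibniz rule holds because it holds for $L_U$, while $P$ and $T_G$ are
$R$--linear.

(2) By Lemma~\ref{existence}, $G'-G$ is a finite sum $\sum u_i\boxt w_i$,
with $u_i\in V$ and $w_i\in\Ho(W,\Ev)$. Hence $\nabla_V^{G'}=\nabla_V^G-B$,
where
$$
Bu=\sum_i u_i\,\Res_q\,w_i(Pu).
$$
The trace of $B$ is $\sum_i\Res_q\,w_i(Pu_i)$, which is
$\langle G'-G,P\rangle$ by \eqref{rank one}. Now apply
\S\ref{derivations}(a).

(3) The restriction of $\s$ to $\Xf\times W$ is a Cauchy kernel with no pole
along $x=p$. So $T_{\s}(Pu)$ has no polar part along $p$, and
$A\nabla_V^{\s}u=\nabla_NAu$. Now apply \S\ref{derivations}(b). \qed

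\subsection{Crossing the theta divisor.}
We first prove the regularity statement for families. No stability
assumption is made.

\subsubsection{\textbf{Theorem}.}\label{families}
Suppose that $S^\circ$ is dense in $S$, and let $\varphi$ be an extended
connection on the family. Then the connection
$$
\nabla^\varphi=\dlog\theta+\kappa^*(\varphi-\s|_{3\Delta})
$$
on $\Theta|_{S^\circ}$ extends to a regular connection on $\Theta$. In the
fixed curve case the same holds for a twisted connection $\varphi$, with
$2\Delta$ in place of $3\Delta$.

\subsubsection{Proof.}
Regularity can be checked \'etale locally, and for one vector field $\xi$ at
a time. So we may work in the setting of \S\ref{construction}. By
Lemma~\ref{existence} there is a Cauchy kernel $G$ over the whole of $S$. On
each affine open subset of $S^\circ$, parts (3) and (2) of
Proposition~\ref{key} give
$$
(\dlog\theta)_\xi=\nabla^{\s}=\nabla^G+\langle\s-G,P\rangle .
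$$
Adding $\langle\varphi-\s,P\rangle$ to both sides, we obtain
\begin{equation}\label{formula}
\nabla^\varphi_\xi=\nabla^G+\langle\varphi-G,P\rangle .
\end{equation}
Here $\varphi-G$ is a section of $\exhiggs(E)$ over all of $W$ (a section of
$\End E\ot\Omega_\pi$ in the fixed curve case). Hence
$\langle\varphi-G,P\rangle\in R$, and the right side of \eqref{formula} is
regular on $S$. \qed

\subsection{Passing to moduli.}
Tensoring $E$ by a line bundle from $S$ changes none of $\M(E)$, $\s$,
$\kappa^*$, $\Theta$ and $\theta$; for the last two this uses the vanishing
of the Euler characteristic. So the twisted connections on local universal
families form a sheaf $\Conn_X(n)$ on $\Mf_X(n)$, and the extended
connections form a sheaf $\excon_g(n)$ on $\Mf_g(n)$. One--forms act on them
through the inverse of $\kappa^*$.

To see that these sheaves are torsors, we must check that they have local
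sections. Let $S$ be an affine \'etale chart of $\Mf_g(n)$ with a universal
family. Extended connections exist locally on $\Xf$, and the obstruction to
a global one is a section of $R^1\pi_*\exhiggs(E)$. On each fiber,
$\Hi(\exhiggs(E))$ is dual to $\Ho(\At(E))=\Ho(\End E)=\C$, since $g\geq2$
and $E$ is stable. So the direct images of $\exhiggs(E)$ are locally free
and commute with base change. The obstruction vanishes on the dense set
$S^\circ$, where we have $\s|_{3\Delta}$, and hence everywhere. The argument
for $\Conn_X(n)$ is the same, with $\End E\ot\Omega_\pi$ in place of
$\exhiggs(E)$.

Write $\Conn_X(\Theta)$ and $\Conn_g(\Theta)$ for the torsors of connections
on $\Theta$ over the two moduli spaces.

\subsubsection{\textbf{Theorem}.}\label{main}
Let $g\geq2$ and $n\geq1$.
\begin{enumerate}
\item Over $\Mf_X(n)$, exactly one isomorphism of $\Omega^1$--torsors
$\Conn_X(n)\to\Conn_X(\Theta)$ takes $\s|_{2\Delta}$ to $\dlog\theta$.
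\item Over $\Mf_g(n)$, exactly one isomorphism of $\Omega^1$--torsors
$\excon_g(n)\to\Conn_g(\Theta)$ takes $\s|_{3\Delta}$ to $\dlog\theta$.
\end{enumerate}

\subsubsection{Proof.}
On the dense open set $\theta\neq0$, such a map must be
$\varphi\mapsto\nabla^\varphi$. This proves uniqueness. By
Theorem~\ref{families}, the map $\varphi\mapsto\nabla^\varphi$ is defined on
the whole of each \'etale chart. These maps agree on overlaps, because they
agree where $\theta\neq0$. Since
$\nabla^{\varphi+k}=\nabla^\varphi+\kappa^*k$, they define a morphism of
torsors, and every morphism of torsors is an isomorphism. \qed

\subsection{Final remarks.}
The case $g=n=2$, excluded in \cite{BB}, needs no separate treatment.
Theorem~\ref{families} also applies to families that contain strictly
semistable or unstable bundles, and to families in which the zero scheme of
$\theta$ is singular or nonreduced.

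The pole of the Szeg\"o kernel, which the proof did not need, can be read
off from $G$. Let $\gamma\in N\ot_R\Ho(W,\Ev)$ be the polar part of $G$
along $x=p$. Over $S^\circ$ the difference $G-\s$ lies in
$V\ot_R\Ho(W,\Ev)$ and has polar part $\gamma$, so
$$
\s=G-A^{-1}\gamma .
$$
By Cramer's rule, the normalized Szeg\"o kernel $\theta\,\s$ of \cite{BB} is
regular across the theta divisor.

Like the theorems of \cite{BB} that it reproves, Theorem~\ref{main} is a
statement about torsors. We have not considered their symplectic forms, for
which see \cite{BS, Fa, BH}.

\end{document}
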